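\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Inat}{I^{\natural}}
\newcommand{\Hnat}{H^{\natural}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Pillowcase homology of pretzel knots: a short proof]
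{A short proof of the Hedden--Herald--Kirk conjecture for the $(-2,3,q)$ pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden, Herald and Kirk predicted that the reduced singular instanton homology of a knot can be computed in the
pillowcase from a suitable tangle decomposition. Wuebben proved this, with $\Z/4$ gradings, for the pretzel knots
$P(-2,3,q)$ with $q\ge7$ odd, and found the size of the Floer complex and the rank of its differential. We give a short
proof of that theorem, for the same decomposition and the same perturbations. In suitable coordinates the perturbed
character variety is the zero set of one function on a rectangle, and one estimate controls it near the two singular
points. The Floer complex then splits into complexes of pairs of graphs over a line. The proof needs no prior analysis of
the torus knots $T(3,n)$ and no computer calculation.
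\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The two homologies}
Cut a knot $K\subset S^3$ along a Conway sphere into a tangle $(Y,T)$ and a trivial tangle $(D,U)$. After a holonomy
perturbation $\pi$, the traceless $\SU$ characters of $(Y,T)$ restrict to a curve $L_1$ in the pillowcase. The trivial
tangle, with an earring added, gives a figure-eight curve $L_0$. Hedden, Herald and Kirk~\cite{HHK1,HHK2} defined the Floer
homology $\Hnat(Y,T,\pi)$ of this pair. They conjectured that every knot has a decomposition for which, with suitably small
generic perturbations, this group is defined and isomorphic to Kronheimer and Mrowka's instanton homology
$\Inat(K)$~\cite{KM}; see \cite[Conj.~6.5]{HHK2}.

\subsection{The conjecture for the pretzel knots}
Let $K_q=P(-2,3,q)$, let $(Y,T)$ be the tangle of \cite[\S10]{HHK2} for the positive torus knot $T(3,5)$, and let $t_e$ be the
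Dehn twist along the equator of the Conway sphere. The perturbation $\pi$ has two parameters $\eps=(\eps_A,\eps_B)$. All of
these are constructed in \S\ref{ss:decomp}. For $\kappa>0$ put
\[
\mathcal C_\kappa=\bigl\{\eps:\ |\eps_B\pm\sqrt3\,\eps_A|\ge2\kappa|\eps|\text{ for both signs}\bigr\},\qquad
N_q=\Bigl\lfloor\frac{5(q-6)}{12}\Bigr\rfloor-\Bigl\lfloor\frac{q-6}{12}\Bigr\rfloor .
\]
The cones $\mathcal C_\kappa$ are those of \cite{W}, and every $\eps$ off the two lines $\eps_B=\pm\sqrt3\,\eps_A$ lies in one of them.

\begin{theorem}[{Wuebben \cite[Thm.~1.2]{W}}]\label{thm:main}
Let $q\ge7$ be odd, $m=(q-5)/2$ and $\kappa>0$. Then $(Y,T)\cup_{t_e^{-m}}(D,U)$ is the knot $K_q$. For this decomposition,
all sufficiently small nonzero $\eps\in\mathcal C_\kappa$, and then all sufficiently small earring parameters, the following hold.
\begin{enumerate}
\item The curve $L_1$ is a restricted immersed $1$-manifold and forms an admissible pair with $L_0$.
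\item The number of generators of the Floer complex is $q+2+4N_q$.
\item The rank of the differential is $2N_q$, which is positive when $q\ge9$.
\item Normalize by $\gr(r_+)=\sigma(K_q)$, and give the circle component of $L_1$, if there is one, any absolute grading.
Then $\Hnat(Y,T,\pi)\cong\Inat(K_q;\F_2)$ as $\Z/4$-graded vector spaces.
\end{enumerate}
Thus $K_q$ satisfies the conjecture of Hedden, Herald and Kirk.
\end{theorem}

The proof in \cite{W} starts from a separate paper on the torus knots $T(3,n)$. That paper supplies the unperturbed variety,
normal forms at its double points, charts at its ends, and the structure of the perturbed curves (items (P1)--(P9) and
(V1)--(V5) of \cite[\S4]{W}). Here we prove the theorem directly from the fundamental group of the tangle.

\subsection{Outline of the argument}
Four observations shorten the proof.

First, $D$ is a neighborhood of an arc between adjacent strands of the braid $(\sigma_1\sigma_2)^5$. The reglued knot is
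therefore identified by a braid relation and a $3$-coloring.

Second, conjugates of the equator and of one meridian form a free basis of the tangle group, and their holonomies remain
coordinates after perturbation. In these coordinates the variety is a level set $\{F_\eps=0\}$ in a rectangle, where $F_0=st$
is a product of two explicit functions. The abelian endpoints are regular points of this level set.

Third, near a double point the cone condition gives $\kappa|\eps|\le|st|$ on the perturbed variety. This inequality
absorbs every error term involving $\eps$, so no normal form is required.

Fourth, whenever a lift of $L_1$ meets a lift of $L_0$ more than once, the relevant parts of both are graphs over the same
line. The bigons are then the regions between two graphs.

\subsection{Scope of claims}
No result of \cite{W} or of its companion papers is used. From \cite{HHK2} we take the definition of the Floer complex and
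two general grading rules. For the instanton side we quote, as \cite{W} does, the calculations of Daemi--Scaduto and
Lobb--Zentner. We construct the tangle from the positive knot $T(3,5)$, which is the orientation in the theorem. The
computer check in \cite[Rem.~4.3]{W} concerns the handedness of a figure in \cite{HHK2}; we do not use that figure. We do not
treat the further theorem of \cite{W} on twisted torus knots.

\subsection{Organization}
Sections~\ref{sec:background} and~\ref{sec:inat} state the quoted results, Section~\ref{sec:proof} contains the proof, and
Section~\ref{sec:disc} says which ideas come from earlier work.

\section{Background}\label{sec:background}

We regard $\SU$ as the unit quaternions. Numbered references to \cite{HHK2} follow its arXiv version.

\subsection{The pillowcase}
The four-punctured sphere has group $\langle a,b,c,d\mid ba=cd\rangle$. Each traceless representation of it is conjugate to
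one with
\[
a\mapsto\qi,\qquad b\mapsto e^{\gamma\qk}\qi,\qquad c\mapsto e^{\theta\qk}\qi
\]
\cite[Prop.~3.1]{HHK1}. \emph{We use the coordinates $(\gamma,\varphi)$, where $\varphi=\theta-\gamma$}; they define the same
orientation as $(\gamma,\theta)$. The pillowcase $P$ is the quotient of the plane by the group $G$ generated by $-1$ and the
translations in $(2\pi\Z)^2$. Its corners are the images of the lattice $(\pi\Z)^2$, and the complement of the lattice covers
the complement $P^*$ of the corners. We call $\varphi$ the \emph{height} and $[0,\pi]\times\R$ the \emph{strip}, and we put
$\mathcal D_k=\{\varphi=2\pi k\}$ for $k\in\Z$.

\subsection{The earring curve}\label{ss:earring}
For an earring parameter $\delta>0$, the lifts of the circle $L_0$ of \cite[Def.~3.4]{HHK2} are the curves
\[
S^k_\pm:\quad \nu\longmapsto\bigl(\nu+\tfrac\pi2\pm\delta\sin\nu,\ 2\pi k\mp2\delta\sin\nu\bigr),\qquad k\in\Z .
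\]
One circuit of $L_0$ translates a lift by $\pm(2\pi,0)$. Each $S^k_\pm$ is a graph over the $\gamma$-axis and tends to
$\mathcal D_k$ in $C^1$ as $\delta\to0$. Over the strip, $S^k_+$ has negative slope. The curve $S^0_+$ passes above the origin and
$S^0_-$ passes below it.

\subsection{Restricted curves and the Floer complex}
The following definitions are from \cite[\S\S2--3]{HHK2}. For an immersed path $\alpha$, let $\mu(\alpha)$ be the signed number
of times that its tangent line passes through the horizontal (slope one in the coordinates $(\gamma,\theta)$). Let
$z\in H^1(P^*;\Z/4)$ have value $1$ on a small counterclockwise loop about each corner.

A \emph{restricted immersed arc} is the projection of an immersed interval in $\R^2$ that meets the lattice exactly at its
ends, such that no subarc projects to a nullhomotopic loop in $P^*$. A \emph{restricted immersed circle} is an immersed circle
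in $P^*$ with $\mu+z\equiv0\pmod4$ whose lifts to the universal cover are properly embedded lines. A \emph{restricted immersed
$1$-manifold} $L_1$ consists of one such arc and finitely many such circles. The pair $(L_0,L_1)$ is \emph{admissible} if the
curves are transverse, and loops in their two domains have freely homotopic images only when both loops are nullhomotopic.

The Floer complex is spanned over $\F_2$ by the intersection points, understood as pairs of parameters with the same image.
Its differential has degree $-1$ and counts bigons. A \emph{bigon} from $p$ to $p'$ is an orientation-preserving immersed disc
in $P^*$ with two convex corners, whose oriented boundary follows $L_0$ from $p$ to $p'$ and returns along $L_1$. The homology
is $\Hnat(Y,T,\pi)$. The generators on each component of $L_1$ have a relative $\Z/4$ grading, which obeys two rules.
\begin{enumerate}
\item[(G1)] For small $\delta$, a transverse crossing of a lift of $L_1$ with $\mathcal D_k$ in the open strip gives two generators
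$p^\pm\in S^k_\pm$, and $\gr p^+-\gr p^-=1$ \cite[\S5.1]{HHK2}.
\item[(G2)] If $\alpha_0$ runs along $L_0$ from $p$ to $p'$ and $\alpha_1$ runs along $L_1$ from $p'$ to $p$, then
\[
\gr p-\gr p'=\mu(\alpha_0)+\mu(\alpha_1)+\iota(p)-\iota(p')+z(\alpha_0*\alpha_1).
\]
Here $\iota(p)$ is $1$ if the clockwise rotation from $T_pL_0$ to $T_pL_1$ passes the horizontal, and $0$ otherwise
\cite[Lemma~3.10]{HHK2}.
\end{enumerate}
The generator that tends to the corner $(0,0)$ as $\delta\to0$ is called $r_+$.

\subsection{The knots}\label{ss:knots}
For odd $q\ge3$, the knot $K_q=P(-2,3,q)$ is the closure of the positive braid $\sigma_1^q\sigma_2\sigma_1^3\sigma_2$. Indeed, on
the $2$-sphere the closed braid diagram is the pretzel diagram, with the two letters $\sigma_2$ forming the even band. The
determinant of $K_q$ is $|3q-2q-6|=|q-6|$. Positive knots have negative signature in our convention.

\section{The instanton side}\label{sec:inat}

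Write $I(K)$ for the irreducible instanton homology of Daemi and Scaduto. We quote three results.
\begin{enumerate}
\item[(I1)] There is a $\Z/4$-graded complex with a three-step filtration whose homology is $\Inat(K;\Z)$, graded by
$\gr-\sigma(K)$, and whose spectral sequence starts from $I_*(K)\oplus I_{*-1}(K)\oplus\Z$, with $\Z$ in degree $0$
\cite[Thm.~8.9]{DS19}, \cite[\S1.2 and (8.5)]{DS24}.
\item[(I2)] For odd $q\ge7$, the group $I(K_q)$ is free. It has rank $\lceil(q+1)/4\rceil$ in degree $1$, rank
$\lfloor(q+1)/4\rfloor$ in degree $3$, and rank $0$ in even degrees \cite[Prop.~8.30]{DS24}.
\item[(I3)] $\dim\Inat(K_q;\Q)=q+2$ \cite[Prop.~4.7]{LZ}.
\end{enumerate}

\begin{proposition}\label{prop:inat}
For odd $q\ge7$, the space $\Inat(K_q;\F_2)$ has a basis whose degrees are $\sigma(K_q)+j\pmod 4$, $j=0,1,\dots,q+1$.
\end{proposition}

\begin{proof}
By (I2), $I(K_q)$ has a basis with degrees $1,3,\dots,q$ modulo $4$. So the initial page in (I1) is free, with a basis in
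degrees $0,1,\dots,q+1$. By (I3) all differentials vanish over $\Q$. A map of free abelian groups that vanishes over $\Q$ is
zero, so they vanish over $\Z$, one page after another. Hence $\Inat(K_q;\Z)$ is free with these degrees, and the universal
coefficient theorem gives the claim.
\end{proof}

\section{Pillowcase homology of the pretzel knots}\label{sec:proof}

\subsection{The decomposition}\label{ss:decomp}
Split $S^3$ into solid tori $V_A$ and $V_B$ along the torus $\R^2/\Z^2$, with coordinates $(w_1,w_2)$ in which the class $(i,j)$
winds $i$ times along $V_A$ and $j$ times along $V_B$. The curve $K=\{3w_2-5w_1\in\Z\}$ has class $(3,5)$. Orient $S^3$ so that
$K$ is the positive torus knot; in $V_A$ it is the closed braid $(\sigma_1\sigma_2)^5$. The arc $\tau=\{0\}\times[-\frac13,0]$ lies
in a meridian of $V_A$ and joins adjacent strands. Let $D$ be a thin ball around $\tau$, let $U=K\cap D$, and let $(Y,T)$ be the
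complementary tangle. The perturbation curves are the cores of $V_A$ and $V_B$.

The complement of $K\cup\tau$ in the torus is an open disc, which lifts to the parallelogram
\[
\mathcal B=\{-1<3w_2-5w_1<0,\ -3<w_1<0\}.
\]
By van Kampen's theorem, the complement of $T$ and the two cores in $Y$ has group $\Z^2*\Z^2$. Pushing the class $(i,j)$ into
$V_A$ or $V_B$ gives the elements
\[
\alpha(i,j)=A^i{A'}^{j},\qquad \beta(i,j)=B^{-j}{B'}^{i},
\]
where $A,B$ are longitudes and $A',B'$ are meridians of the cores. Put $x=(2,3)$ and $y=(1,2)$. The circle in which $\partial D$
meets the torus lifts to a loop through $\mathcal B$, $\mathcal B+x$, $\mathcal B+x+y$ and $\mathcal B+y$, and it passes a puncture at
each change of parallelogram. With base point in $\mathcal B$, the loops around the four punctures are therefore
\begin{equation}\label{eq:words}
\begin{aligned}
a&=\alpha(x)\beta(-x)=A^2{A'}^3B^3{B'}^{-2},&\qquad c&=\beta(y)\,a\,\beta(-y),\\
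b&=\beta(y)\alpha(-y)=B^{-2}B'A^{-1}{A'}^{-2},&\qquad d&=\beta(x)\,b\,\beta(-x).
\end{aligned}
\end{equation}
They satisfy $ba=cd$ on the sphere, and $a=d$, $b=c$ in $D\setminus U$. The perturbation with functions $\eps_A\sin$ and
$\eps_B\sin$ imposes
\[
A'=\exp(\eps_A\im A),\qquad B'=\exp(\eps_B\im B)
\]
on a representation, where we use one letter for a loop and its image. The perturbed character variety is thus
\[
R_\eps=\{(A,B)\in\SU^2:\ \re a=\re b=0\}/\text{conjugation}.
\]
These are the words and the variety of \cite[\S10]{HHK2} for $T(3,5)$, with the parameters $(r,s)=(2,-1)$ used in \cite{W}.

\begin{remark}\label{rem:same}
One need not compare pictures to see that the tangles agree, because the words with $A'=B'=1$ determine a marked tangle in a
ball up to homeomorphism. Its exterior is irreducible with free group, so it is a handlebody, bounded by the punctured sphere
and two annuli. Since $a$ and $b$ generate their own centralizers, the words determine the map from the group of this boundary
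to $\langle A,B\rangle$, up to twists along the annuli. By Dehn's lemma the kernel of that map determines the handlebody.
\end{remark}

The equator $e$ is the simple closed curve representing $ba$. The Dehn twist $t_e$ acts by $g\mapsto(ba)g(ba)^{-1}$ on $a$ and
$b$, and fixes $c$ and $d$. Let $K^{(h)}=(Y,T)\cup_{t_e^h}(D,U)$, where a loop $g$ on $\partial D$ is glued to $t_e^h(g)$ on $\partial Y$.

\begin{proposition}\label{prop:knot}
For $m\ge0$, the knot $K^{(-m)}$ is $K_{5+2m}$.
\end{proposition}

\begin{proof}
The curve $e$ meets the torus twice, in $\mathcal B+x$ and $\mathcal B+y$, just beyond the ends of $\tau$. It bounds a small disc that
contains $\tau$ and is perpendicular to the direction of the braid. So $K^{(-m)}$ is the closure of
$(\sigma_1\sigma_2)^5\sigma_1^{\pm2m}$, with the same sign for all $m\in\Z$. The braid relation gives
$(\sigma_1\sigma_2)^2=\sigma_1^2\sigma_2\sigma_1$ and $(\sigma_1\sigma_2)^3\sigma_2=\sigma_1\sigma_2\sigma_1^3\sigma_2\sigma_1$. As
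$(\sigma_1\sigma_2)^3$ is central,
\[
(\sigma_1\sigma_2)^5=\sigma_1^3\sigma_2\sigma_1^3\sigma_2\sigma_1^2 .
\]
Thus the closure of $(\sigma_1\sigma_2)^5\sigma_1^{2m}$ is $K_{5+2m}$.

If the sign were negative, $K^{(1)}$ would be $K_7$, which has determinant $1$. But $K^{(1)}$ has a nontrivial $3$-coloring.
Send $A$ and $B$ to distinct transpositions of three letters, and $A',B'$ to the identity. Then $a=c=B$ and $b=A$, so
$t_e(b)=ABABA=B=c$. The other gluing relation $t_e(a)=d$ follows from $t_e(ba)=cd$.
\end{proof}

From now on $q=5+2m\ge7$ and $\kappa>0$ are fixed, and only the words~\eqref{eq:words} are used.

\subsection{The unperturbed curve}\label{ss:unperturbed}
Write $\hat g=\beta(-y)\,g\,\beta(y)$. This simultaneous conjugation does not affect the point of the pillowcase, and
\[
\hat b=\alpha(-y)\beta(y),\qquad \hat c=a,\qquad E:=\hat b\hat a=AA'B{B'}^{-1}.
\]
The map $(A,B)\mapsto(E,b)$ of $\SU^2$ commutes with conjugation. At $\eps=0$ it has the inverse
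\begin{equation}\label{eq:inverse}
A=EbE,\qquad B=E^{-1}b^{-1}.
\end{equation}
Since $\SU^2$ is a closed manifold, the map is a diffeomorphism for all small $\eps$, and its inverse is smooth in $\eps$. We
may therefore describe representations by $(E,b)$. Every pair with $\re b=0$ is conjugate to
\begin{equation}\label{eq:slice}
E=-e^{\gamma\qk},\qquad b=\cos\psi\,\qi+\sin\psi\,\qk,\qquad(\gamma,\psi)\in[0,\pi]\times[-\tfrac\pi2,\tfrac\pi2].
\end{equation}
This form is unique when $0<\gamma<\pi$, while each of the sides $\gamma=0,\pi$ of the rectangle is a single conjugacy class.

All the words are now smooth functions of $(\gamma,\psi,\eps)$. The quaternion $\hat b$ is pure, so
$\hat a=\hat b^{-1}E=\hat b\,e^{\gamma\qk}$. Hence
\begin{equation}\label{eq:F}
\re a=F_\eps\sin\gamma,\qquad\text{where } F_\eps=-\langle\hat b,\qk\rangle .
\end{equation}
Let $Z_\eps$ be the zero set of $F_\eps$ in the rectangle, and put
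\[
s=4\cos^2\psi\sin^2\gamma-1,\qquad t=\sin\psi .
\]

\begin{lemma}\label{lem:unperturbed}
We have $F_0=st$. For $\eps=0$ and $(\gamma,\psi)\in Z_0$, the quaternions $\hat a,\hat b,\hat c$ lie in the $(\qi,\qj)$-plane. The angle
from $\hat a$ to $\hat c$, modulo $2\pi$, is $0$ where $t=0$ and $6\gamma+\pi$ where $s=0$.
\end{lemma}

\begin{proof}
Put $b_\pm=E^{\pm1}bE^{\mp1}=\cos\psi\,e^{\pm2\gamma\qk}\qi+\sin\psi\,\qk$ and $M_\pm=b\,b_\pm b$. By~\eqref{eq:inverse} and
$b^{-1}=-b$,
\[
\hat c=A^2B^3=EM_+,\qquad \hat b=A^{-1}B^{-2}=-E^{-1}M_-E .
\]
For pure $w$ one has $bwb=w-2\langle w,b\rangle b$. Also $2\langle b_\pm,b\rangle=2\cos^2\psi\cos2\gamma+2\sin^2\psi=1-s$. Therefore
\[
M_\pm=\cos\psi\,(e^{\pm2\gamma\qk}-1+s)\,\qi+st\,\qk ,
\]
which gives $F_0=st$. If $t=0$, then $1-s=2\cos2\gamma$, and $M_\pm=e^{\pm\omega\qk}\qi$ with $\omega=\pi-2\gamma$. If $s=0$, then
$2\cos\psi\sin\gamma=1$, and the same formula holds with $\omega=\gamma+\frac\pi2$. In both cases
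\[
\hat a=-e^{-(3\gamma+\omega)\qk}\qi,\qquad \hat b=-e^{-(2\gamma+\omega)\qk}\qi,\qquad \hat c=-e^{(\gamma+\omega)\qk}\qi,
\]
so the angle is $4\gamma+2\omega$.
\end{proof}

Thus $Z_0$ is the union of the segment $\Omega=\{t=0\}$ and the oval $C_0=\{s=0\}$; see Figure~\ref{fig}. They cross at the
\emph{nodes} $n_+=(\frac\pi6,0)$ and $n_-=(\frac{5\pi}6,0)$, near each of which $(s,t)$ are coordinates. The nodes cut $Z_0$ into five
branches: three intervals of $\Omega$ and two halves of $C_0$. Each branch is a graph over the $\gamma$-axis, and
$\partial_\psi F_0\ne0$ on $Z_0\setminus\{n_\pm\}$, including at the ends of $\Omega$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}[x=5.4cm,y=3.6cm]
\draw[gray] (0,0) rectangle (1,1);
\draw[thick] (0,0.5)--(1,0.5);
\draw[thick] (0.5,0.5) ellipse (1.8cm and 1.2cm);
\fill (0.1667,0.5) circle (1.5pt) node[below left] {$n_+$};
\fill (0.8333,0.5) circle (1.5pt) node[below right] {$n_-$};
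\node[above] at (0.5,0.5) {$\Omega$};
\node[above] at (0.5,0.83) {$C_0$};
\node[below] at (0.5,0) {$\gamma$};
\node[left] at (0,0.8) {$\psi$};
\end{scope}
\begin{scope}[xshift=7.4cm,x=4cm,y=0.327cm]
\draw[gray] (0,0)--(0,11) (1,0)--(1,11);
\foreach \k in {0,...,5} \draw[gray] (0,2*\k)--(1,2*\k) node[right] {\scriptsize$\mathcal D_{\k}$};
\draw[thick] (0,0)--(0.1667,0.5)--(0.8333,6.5)--(0.1667,4.5)--(0.8333,10.5)--(1,11);
\node[below] at (0.5,0) {$\gamma$};
\node[left] at (0,8.8) {$\varphi$};
\end{scope}
\end{tikzpicture}
\caption{Left: the set $Z_0$. Right: the polygon~\eqref{eq:joined} for $q=9$.}
\label{fig}
\end{figure}

\subsection{The perturbed curves}\label{ss:perturbed}
Let $\theta_\eps\in\R/2\pi\Z$ be the angle from the projection of $\hat a$ to the projection of $\hat c$ in the $(\qi,\qj)$-plane. By
Lemma~\ref{lem:unperturbed} it is a smooth function of $(\gamma,\psi,\eps)$ near $Z_0\times\{0\}$. Define
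\[
\Pi_\eps=\bigl(\gamma,\ \theta_\eps+(q-6)\gamma\bigr).
\]
The same lemma shows that $\Pi_0$ maps $\Omega$ into the line $\varphi=(q-6)\gamma$ and $C_0$ into the line $\varphi=q\gamma+\pi$, modulo
$2\pi$. We name their directions, and one more linear function on the plane:
\[
u=(1,q-6),\qquad v=(1,q),\qquad \lambda=\varphi-(q-3)\gamma .
\]
Note that \emph{$\varphi$ is positive on $u$ and $v$, and $\lambda$ is positive on $-u$ and $v$.}

\begin{lemma}\label{lem:model}
For small $\eps$, formula~\eqref{eq:slice} identifies $Z_\eps$ with $R_\eps$, and $\Pi_\eps$ induces the curve $L_1$ of the reglued
decomposition. The set $Z_\eps$ has exactly one point on each side $\gamma=0,\pi$, and $\theta_\eps=0$ at these points.
\end{lemma}

\begin{proof}
For $0<\gamma<\pi$ the identification follows from~\eqref{eq:F}. Each side $\gamma=0,\pi$ represents one point of $R_\eps$, again
by~\eqref{eq:F}. On these sides $F_0=-\sin\psi$, so $F_\eps$ has one zero on each. There $E=\pm1$, and conjugation by $b$ fixes
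$(E,b)$, hence also $(A,B)$. So the representation is abelian, and $\hat c=\hat a$.

On $Z_\eps$ the quaternions $\hat b$ and $\hat a=\hat b\,e^{\gamma\qk}$ lie in the $(\qi,\qj)$-plane, and the angle from $\hat a$ to $\hat b$
is $\gamma$. For $0<\gamma<\pi$ the quaternion $\hat c$ lies in this plane too, because $\hat c$ and $\hat d=\hat c\,e^{\gamma\qk}$ are pure.
The twist $t_e^{-m}$ fixes $\hat c$ and conjugates $\hat a,\hat b$ by $E^{-m}$, which rotates them through $-2m\gamma$. After regluing we
therefore have $\theta=\theta_\eps+2m\gamma$, that is, $\varphi=\theta_\eps+(q-6)\gamma$.
\end{proof}

\begin{lemma}\label{lem:linear}
$F_\eps(n_\pm)=\eps_B\pm\sqrt3\,\eps_A+O(|\eps|^2)$.
\end{lemma}

\begin{proof}
At $n_\pm$ and $\eps=0$, equation~\eqref{eq:inverse} gives $A=\qi$ and $B=e^{-\gamma\qk}\qi$. These are pure, with inner product
$\zeta=\pm\sqrt3/2$. For small $\eps$ we can thus write the values at $n_\pm$ as $A=e^{(\pi/2+\xi)Q_A}$ and $B=e^{(\pi/2+\eta)Q_B}$,
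where $Q_A,Q_B$ are pure units and $\xi$, $\eta$, $\langle Q_A,Q_B\rangle-\zeta$ are $O(|\eps|)$. Apply the identity
$\re(e^{\chi Q}e^{\chi'Q'})=\cos\chi\cos\chi'-\langle Q,Q'\rangle\sin\chi\sin\chi'$ to~\eqref{eq:words}. Up to $O(|\eps|^2)$, it gives
\[
\re a=-(3\eta-2\eps_B)-\zeta(2\xi+3\eps_A),\qquad \re b=(\xi+2\eps_A)+\zeta(2\eta-\eps_B).
\]
Since $4\zeta^2=3$, we get $\re a+2\zeta\re b=\zeta\eps_A+\frac12\eps_B+O(|\eps|^2)$. Finally $\re b=0$ and $\re a=\frac12F_\eps(n_\pm)$.
\end{proof}

The next lemma contains the only estimate in the proof.

\begin{lemma}\label{lem:node}
Let $W=\{|s|,|t|\le r\}$ be a box around either node. Take $r$ sufficiently small, and then $\eps\in\mathcal C_\kappa\setminus\{0\}$
sufficiently small.
\begin{enumerate}
\item[(a)] The set $Z_\eps\cap W$ consists of two disjoint smooth arcs and meets each side of $W$ once. Each arc joins a side $|s|=r$
to a side $|t|=r$, and so replaces a path in $Z_0$ that turns at the node.
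\item[(b)] Orient one of these arcs, and let $f$ be $\varphi$ or $\lambda$. If $f\circ\Pi_0$ increases along both halves of the replaced
path, then $f\circ\Pi_\eps$ has positive derivative along the arc.
\end{enumerate}
In \textup{(b)} we use a lift of $\Pi_\eps|_W$ to the plane.
\end{lemma}

\begin{proof}
Assume $|\eps|\le r$. Implied constants depend only on $q$ and $\kappa$. By Lemma~\ref{lem:linear}, on $W$ we have
$F_\eps=st+(\eps_B\pm\sqrt3\,\eps_A)+O(r|\eps|)$. For small $r$ the cone condition therefore gives
\begin{equation}\label{eq:key}
0<\kappa|\eps|\le|st|\qquad\text{on }Z_\eps\cap W .
\end{equation}
On this set $|\eps|$ is thus both $O(r|s|)$ and $O(r|t|)$. Since $\partial_sF_\eps=t+O(|\eps|)$ and $\partial_tF_\eps=s+O(|\eps|)$, the vector
field $X=(\partial_sF_\eps)\partial_t-(\partial_tF_\eps)\partial_s$ takes the form
\[
X=t\,(1+O(r))\,\partial_t-s\,(1+O(r))\,\partial_s
\]
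there. So $Z_\eps\cap W$ is a smooth curve, tangent to $X$, along which $|t|$ strictly increases and $|s|$ strictly decreases. Each
component must enter through $|s|=r$ and leave through $|t|=r$. On each side of $W$ the function $F_0$ has a single, simple zero,
and the same is true of $F_\eps$ for small $\eps$. This proves (a).

The vector $u'=\partial_s\Pi_0(0,0)$ is a nonzero multiple of $u$. On $s=0$ we have $2\sin\gamma=(1-t^2)^{-1/2}$, so
$\Pi_0(0,t)=\Pi_0(0,0)+t^2v'+O(t^4)$, where $v'$ is a nonzero multiple of $v$. Using~\eqref{eq:key} again, on $Z_\eps\cap W$ we obtain
\[
\partial_s\Pi_\eps=u'+O(r),\qquad \partial_t\Pi_\eps=2t\,v'+O(|t|^3+|s|),
\]
and hence
\begin{equation}\label{eq:velocity}
X\Pi_\eps=-s\,u'+2t^2v'+O\bigl(r(|s|+t^2)\bigr).
\end{equation}
Suppose the arc is oriented by $X$. The image of the replaced path arrives at the node in the direction $-su'$ and departs in the
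direction $v'$. If $f$ is positive on both, its value on the first two terms of~\eqref{eq:velocity} is at least a fixed multiple of
$|s|+t^2$. For small $r$ this exceeds the error. For the opposite orientation, apply the same argument to $-f$.
\end{proof}

\begin{proposition}\label{prop:curves}
For small nonzero $\eps\in\mathcal C_\kappa$, the variety $R_\eps$ is either an arc \textup{(}the \emph{joined} case\textup{)} or an arc and a
circle \textup{(}the \emph{split} case\textup{)}. Each component of $L_1$ has an oriented, immersed lift $\Gamma$ with the following
properties.
\begin{enumerate}
\item[(a)] The arc leaves $(0,0)$ with slope close to $q-6$. It ends at $(\pi,(q+2)\pi)$ in the joined case and at $(\pi,(q-2)\pi)$ in the
split case, and its interior lies strictly between the heights of its ends. One circuit of the circle translates its lift by
$(0,4\pi)$. Apart from the ends of the arc, $\Gamma$ lies in the open strip.
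\item[(b)] The velocity of $\Gamma$ is never a positive multiple of $(1,0)$.
\item[(c)] If two points of $\Gamma$ have the same height, then $d\lambda>0$ on the closed subarc between them. In particular $\Gamma$ is
embedded.
\item[(d)] Apart from the origin, the arc and one period of the circle meet the lines $\mathcal D_k$ in a total of $\frac{q+1}2+2N_q$
points. At each of these the slope is close to $q-6$ or to $q$, and $\gamma\ne\frac\pi2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Outside the two boxes, the implicit function theorem shows that $Z_\eps$ consists of five graphs over the $\gamma$-axis, $C^1$-close
to the branches of $Z_0$. This holds up to the sides $\gamma=0,\pi$. Lemma~\ref{lem:node}(a) describes how they are connected. Starting
from $\gamma=0$, the curve follows $\Omega$ to $n_+$ and one half of $C_0$ to $n_-$. It may then follow $\Omega$ to $\gamma=\pi$, in which
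case the other two branches form a circle. Otherwise it returns along $\Omega$ to $n_+$, follows the second half of $C_0$, and finishes
along $\Omega$. So the lifts are close to polygons with the following edge vectors:
\begin{align}
\text{joined arc:}&\quad \tfrac\pi6u,\ \ \tfrac{2\pi}3v,\ \ -\tfrac{2\pi}3u,\ \ \tfrac{2\pi}3v,\ \ \tfrac\pi6u;\label{eq:joined}\\
\text{split arc:}&\quad \tfrac\pi6u,\ \ \tfrac{2\pi}3v,\ \ \tfrac\pi6u;\notag\\
\text{circle:}&\quad \tfrac{2\pi}3v,\ \ -\tfrac{2\pi}3u,\ \ \text{repeated periodically}.\notag
\end{align}
We start the arcs at the origin and the circle at $\frac\pi6u$. By Lemma~\ref{lem:model}, the ends of the arc are exactly those of its
polygon. Put
\[
h_1=\tfrac{(q-6)\pi}6,\qquad h_2=h_1+\tfrac{2\pi q}3=5h_1+4\pi .
\]
The interior vertices of~\eqref{eq:joined} have heights $h_1$, $h_2$, $h_1+4\pi$, $h_2+4\pi$. Those of the other polygons are congruent to
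$h_1$ or $h_2$ modulo $4\pi$. All are odd multiples of $\frac\pi6$.

Call the images of the arcs in the boxes \emph{turns}, and the remaining pieces \emph{edges}. Choose $r$, and then $\eps$, so small that
each turn lies within $\frac\pi{12}$ of its vertex. The direction of an edge is close to $u$, $-u$ or $v$, so its height is strictly
monotone. By Lemma~\ref{lem:node}(b), $d\varphi>0$ on a turn between directions $u$ and $v$, in either order, and on its two adjacent
edges. Likewise $d\lambda>0$ on a turn between $-u$ and $v$ and on its adjacent edges. So $\Gamma$ is immersed, and (a) follows by adding
edge vectors. Since $\varphi(1,0)=0$ and $\lambda(1,0)<0$, we also get (b).

In the split case (c) is immediate, because $d\varphi>0$ on the whole arc and $d\lambda>0$ on the whole circle. In the joined case
$d\lambda>0$ from the start of the second edge to the end of the fourth. The height increases through the end of the second edge, and
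afterwards stays at least $h_1+4\pi-\frac\pi{12}$. So a height taken on the first edge or the first turn is taken only once. The same
argument, run backwards, applies to the last turn and the last edge. This proves (c).

No turn meets a line $\mathcal D_k$, so for (d) we may count on the polygons. On the three edges from $\Omega$ we have
$\varphi\equiv(q-6)\gamma$, and $\gamma$ covers $[0,\pi]$ once. This gives $\frac{q-7}2$ crossings other than the origin. Each of the two
edges from $C_0$ covers, up to a shift in $2\pi\Z$, the heights from $h_1$ to $5h_1+4\pi$, and so gives $N_q+2$ crossings. The total is
$\frac{q+1}2+2N_q$. At $\gamma=\frac\pi2$ the height of each polygon is an odd multiple of $\frac\pi2$, so there is no crossing nearby.
\end{proof}

\subsection{Generators}
Fix $\eps$ as in Proposition~\ref{prop:curves}, and then take $\delta$ small. Call a point of $\Gamma$ \emph{upward} if $d\varphi>0$ there. By
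Proposition~\ref{prop:curves}(b), the argument of the velocity is a continuous function with values in $(0,2\pi)$, and at upward points
it lies in $(0,\pi)$. Therefore
\begin{equation}\label{eq:mu}
\mu=0\quad\text{on every subpath of $\Gamma$ whose two ends are upward.}
\end{equation}

\begin{proposition}\label{prop:gens}
The curve $L_1$ is restricted, the pair $(L_0,L_1)$ is admissible, and there are $q+2+4N_q$ generators. The lifted arc misses $S^0_-$, and
it meets $S^0_+$ only in the upward point $r_+$.
\end{proposition}

\begin{proof}
A nullhomotopic loop in $P^*$ lifts to a closed loop, so the arc is restricted because its lift is embedded. The lift of the circle is a
properly embedded line, hence so are its lifts to the universal cover. The circle has $\mu=0$ by~\eqref{eq:mu}. The open strip projects
to an annulus whose core encloses two corners and so has $z=2$. The circle runs twice around this annulus, so it has $z=0$ and is
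restricted.

Since $S^k_\pm\to\mathcal D_k$ in $C^1$, each crossing in Proposition~\ref{prop:curves}(d) gives one transverse intersection with each of
$S^k_\pm$. Any other intersection is near the origin. The arc leaves the origin with positive slope, starting below $S^0_+$ and above
$S^0_-$, so it crosses the first once, transversely, and misses the second. There are thus $1+2(\frac{q+1}2+2N_q)$ generators.

Freely homotopic loops in $P^*$ determine conjugate elements of $G$. Running $j$ times around $L_0$ gives the translation
$\pm(2\pi j,0)$, running $l$ times around the circle gives $\pm(0,4\pi l)$, and a loop in the arc gives the identity. Conjugate
translations in $G$ agree up to sign, which forces $j=l=0$. So the pair is admissible.
\end{proof}

\subsection{Gradings}

\begin{lemma}\label{lem:grading}
If $p\in S^k_+$ and $p'\in S^{k'}_+$ are upward generators on the same lift $\Gamma$, then $\gr p-\gr p'=2(k-k')$.
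\end{lemma}

\begin{proof}
In (G2), take $\alpha_1$ along $\Gamma$, and take $\alpha_0$ along the image of the part of $S^0_+$ in the open strip. That part has small
negative slope, while $\Gamma$ has positive slope at $p$ and $p'$. So $\mu(\alpha_0)=\iota(p)=\iota(p')=0$, and $\mu(\alpha_1)=0$
by~\eqref{eq:mu}. The loop $\alpha_0*\alpha_1$ runs $k-k'$ times around the annulus covered by the open strip, so $z=2(k-k')$.
\end{proof}

\subsection{Bigons}
A bigon lifts to the complement of the lattice. After a deck transformation, one side lies on a chosen lift $\Gamma$ and the other on
some $\Sigma=S^k_\pm$. Hence the Floer complex is a direct sum of complexes $C(\Sigma,\Gamma)$, each spanned by $\Sigma\cap\Gamma$. For the arc
the sum runs over all $\Sigma$. For the circle, translation by $(0,4\pi)$ identifies the points on $S^k_\pm$ with those on $S^{k+2}_\pm$, so
the sum runs over the four curves $S^0_\pm$, $S^1_\pm$.

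\begin{lemma}\label{lem:bigons}
If $\Gamma$ starts below $\Sigma$ and ends above it, then the homology of $C(\Sigma,\Gamma)$ is $\F_2$. It is generated by the first point of
$\Sigma\cap\Gamma$ along $\Gamma$, which is upward.
\end{lemma}

\begin{proof}
List the points along $\Gamma$ as $p_0,\dots,p_{2l}$; the upward ones are those of even index. If $l=0$ there is nothing to prove.
Otherwise, by Proposition~\ref{prop:curves}(c), for small $\delta$ they all lie on a subarc with $d\lambda>0$. In the coordinates
$(\lambda,\varphi)$ this subarc is a graph over the $\lambda$-axis. So is the nearly horizontal curve $\Sigma$, along which $\lambda$ increases as
$\gamma$ decreases.

Between consecutive points the two graphs bound disjoint open discs with convex corners, alternately above and below $\Sigma$. Their
boundaries lie in the open strip, so they contain no lattice point and are bigons. Since $p_{i+1}$ is to the left of $p_i$, the
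counterclockwise boundary of each follows $\Sigma$ from the point of odd index to the point of even index.

There are no other bigons. The winding number of the boundary of a bigon about a point off that boundary is the number of preimages of
the point. For nonconsecutive corners this number would be $-1$ on one of the discs. For consecutive corners it shows that the bigon is
the disc already found. Hence $\partial p_{2i}=0$ and $\partial p_{2i-1}=p_{2i-2}+p_{2i}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Proposition~\ref{prop:knot} identifies the knot, and Proposition~\ref{prop:gens} gives (1) and (2).

Let the lifted arc end at height $(2n+1)\pi$. It passes from below to above $S^0_+$ and each $S^k_\pm$ with $1\le k\le n$, and it meets no
other lift of $L_0$. By Lemma~\ref{lem:bigons}, each of these lifts contributes one class. Relative to $r_+$, the class on $S^k_+$ has
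degree $2k$ by Lemma~\ref{lem:grading}, and the class on $S^k_-$ has degree $2k-1$ by (G1). The arc therefore contributes the degrees
\[
\sigma(K_q)+j,\qquad j=0,1,\dots,2n .
\]
In the joined case $2n=q+1$. In the split case $2n=q-3$, and the height on the lifted circle runs from $-\infty$ to $+\infty$. The same
argument shows that $S^0_-,S^0_+,S^1_-,S^1_+$ contribute four classes in consecutive degrees. That is one class in each degree modulo $4$,
whatever the absolute grading. In both cases the degrees are those of Proposition~\ref{prop:inat}, which proves (4).

The complex has dimension $q+2+4N_q$ and its homology has dimension $q+2$, so the differential has rank $2N_q$. For $q\ge9$ the numbers
$5(q-6)/12$ and $(q-6)/12$ differ by at least $1$, so $N_q\ge1$. This proves (3). \qed

\section{Discussion}\label{sec:disc}

\subsection{Relation to earlier work}
The tangle, its perturbation curves and the linear action of twists on the pillowcase are due to Hedden, Herald and
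Kirk~\cite{HHK1,HHK2}. They found the slope $6$ of Lemma~\ref{lem:unperturbed} by computer algebra \cite[\S11.7]{HHK2}, and Wuebben
proved it by a different calculation. Fukumoto, Kirk and Pinz\'on-Caicedo had shown that their pretzel tangles have linear image
\cite[\S5]{FKP}. The description of $K_q$ as a twisted torus knot is well known; see \cite[\S3.2]{CW}.

The theorem, and the idea of regluing the tangle of $T(3,5)$, are Wuebben's~\cite{W}. We have also taken from that paper the polygons,
the two leading terms of~\eqref{eq:velocity} and their use with linear functions, the grading computation in the strip, the splitting
of the complex into chains, and the winding number argument. Section~\ref{sec:inat} follows it as well, leaving out the integral
Khovanov homology, which this theorem does not need.

What is new is the route to these facts. The coordinates~\eqref{eq:slice} and the inequality~\eqref{eq:key} replace the imported
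analysis of $T(3,n)$, with its Lyapunov--Schmidt reduction, parametrized Morse coordinates and corner charts. The monotone function
$\lambda$ gives embeddedness, the vanishing of the Maslov terms and the order of the crossings together. Proposition~\ref{prop:knot}
replaces an identification that used knot groups, the theorems of Norwood and Gordon--Luecke, and an induction on the signature.

\subsection{Open problems}
Like the original proof, ours computes the two homologies separately and gives no natural map between them. The comparison at chain
level asked for in \cite[\S6.2]{W} is not addressed here. Nor do we address other decompositions, for which the answer can differ
\cite{Smith} and bounding cochains are expected to supply a correction \cite{CHKK}.

\end{document}
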